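\documentclass[a4paper,10pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[all]{xy}
\def\O{\mathcal{O}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\bydef{\coloneqq}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Universal Gysin formulas by spanning lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the push-forward formulas of Darondeau and Pragacz
for all flag bundles of types \(A\), \(B\), \(C\), \(D\).
It rests on two facts: general lines span a flag, and a polynomial of degree
less than \(r\) with \(r\) roots is annihilated by their Vandermonde determinant.
There is no induction on the flag and no reduction to full flags.
\end{abstract}
\maketitle

\section{Introduction}
For a proper morphism \(Y\to X\) of non-singular varieties over an algebraically
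closed field, let \(\int_Y^X\colon A^\bullet Y\to A^\bullet X\) be the
\textsl{Gysin map} between the Chow groups with integer coefficients.
We follow the conventions of~\cite{Fulton} and leave pullbacks implicit.
Darondeau and Pragacz~\cite[Theorems 1.1, 2.1, 3.1]{DP} computed this map for
all flag bundles of classical type. Our purpose is to prove their three theorems
more simply.

The formula for projective bundles is our point of departure too.
Let \(E\to X\) have rank \(n\), let \(\P(E)\) be its bundle of lines, and put
\(h=c_1(\O_{\P(E)}(1))\). The Segre classes are defined by
\(\int_{\P(E)}^X h^a=s_{a-n+1}(E)\). They commute with pullback, \(s_0=1\), and
\(s_i=0\) for \(i<0\) \cite[Proposition~3.1]{Fulton}.
So, for bundles \(E_1,\dots,E_d\) of ranks \(n_1,\dots,n_d\), the monomial
\(\prod h_j^{a_j}\) in the hyperplane classes of the fiber product of the
\(\P(E_j)\) pushes forward to \(\prod s_{a_j-n_j+1}(E_j)\).
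Write \(s_{1/t}(E)\bydef\sum_i s_i(E)t^{-i}\), and let \([M](\cdot)\) extract the
coefficient of a monomial \(M\). By linearity, every
\(\varphi\in A^\bullet X[t_1,\dots,t_d]\) satisfies
\begin{equation}\label{eq:prod}
  \int_{\P(E_1)\times_X\dots\times_X\P(E_d)}^X\varphi(h_1,\dots,h_d)
  =\big[t_1^{n_1-1}\dotsm t_d^{n_d-1}\big]
  \Big(\varphi(t_1,\dots,t_d)\prod_{j=1}^d s_{1/t_j}(E_j)\Big).
\end{equation}
We abbreviate \(\varphi(t_1,\dots,t_d)\) to \(\varphi(t)\), and we set
\(\Delta(t)\bydef\prod_{1\le i<j\le d}(t_i-t_j)\).

The example of the Grassmann bundle \(F\) of \(d\)-planes in \(E\) shows the whole
idea. Let \(U\) be the universal subbundle, \(\xi_1,\dots,\xi_d\) the Chern roots of
\(U^\vee\), and \(f\) a symmetric polynomial. The formula to be proved is
\[
  \int_F^X f(\xi)
  =\big[t_1^{n-1}t_2^{n-2}\dotsm t_d^{n-d}\big]
  \Big(f(t)\,\Delta(t)\prod_{j=1}^d s_{1/t_j}(E)\Big).
\]
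By~\eqref{eq:prod}, the right-hand side is an integral over the space of
\(d\)-tuples of lines in \(E\). This space is birational to the space of
\(d\)-tuples of lines in \(U\), because \(d\) general lines span a \(d\)-plane.
On the latter space the classes \(h_j\) need not be the Chern roots of \(U^\vee\),
but by Cramer's rule they behave as such after multiplication by \(\Delta(h)\).
The projection formula then concludes. For partial flags the argument is the same,
and for isotropic flags one multiplies \(f\) by a top Chern class.

The earlier work closest to ours falls into four groups.
\begin{itemize}
\item \emph{Towers.} The proof in~\cite{DP} is an induction along a tower of
projective or quadric bundles, followed by Damon's passage~\cite{Damon} from full
to partial flags. Nakagawa and Naruse~\cite{NN} follow this plan in complex
cobordism. For type \(A\), see also Ilori~\cite{Ilori} and
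Kaji--Terasoma~\cite{KT}.
\item \emph{Localization.} Residue versions are derived from fixed point formulas
or from the Jeffrey--Kirwan theorem (B\'erczi--Szenes~\cite{BS},
Zielenkiewicz~\cite{Z}, Weber--Zielenkiewicz~\cite{WZ}).
\item \emph{Abelianization.} The comparison of a Grassmannian with a product of
projective spaces, modulo the annihilator of a product of roots, comes from
Ellingsrud--Str\o mme~\cite{ES} and Martin~\cite{Martin}. Related algebraic
statements are found in Laksov--Thorup~\cite{LT} and Larson--Stapledon~\cite{LS}.
\item \emph{Birational models and zero loci.} Computing a push-forward on a
birational model is the method of Kempf and Laksov~\cite{KL}. Presenting isotropic
flags as a zero locus is standard; it is applied to Gysin formulas
in~\cite{Z}, \cite[\S5]{WZ} and~\cite{D}.
\end{itemize}
We use no theorem from these papers. Besides the ideas in the last two items, we
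borrow from~\cite{DP} the auxiliary monomial called \(g\) below.
What we have not found in the literature is the proof of Theorem~\ref{thm:A} by
Lemmas~\ref{lem:bir} and~\ref{lem:roots}. Compared with~\cite{DP}, it dispenses
with the three towers, with the Segre classes of the successive quotients
\(E/U_i\) and \(U_i^\perp/U_i\), with the inductions, and with the separate
treatments of full flags, of partial flags, and of polynomials in all the roots of
\(E\). It needs no group action and no denominators.

Sections~\ref{se:A}, \ref{se:C} and~\ref{se:BD} contain the proofs.
Section~\ref{se:compl} adds some complements, on which the proofs do not depend.

\section{The universal formula for ordinary flag bundles}\label{se:A}

\subsection{Flag bundles of type \(A\) and their classes}\label{sse:defA}
Let \(E\to X\) have rank \(n\), and fix integers
\(0=d_0<d_1<\dots<d_m=d\le n\). Let \(F\bydef\F(d_1,\dots,d_m)(E)\) be the bundle of
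flags of subspaces of these dimensions, with universal flag
\(0=U_{0}\subset U_{d_1}\subset\dots\subset U_{d_m}\subset E\).
Cut \(\{1,\dots,d\}\) into the \textsl{blocks}
\[
  B_k\bydef\{\,j : d-d_k<j\le d-d_{k-1}\,\},\qquad k=1,\dots,m,
\]
and let \((\xi_j)_{j\in B_k}\) be the Chern roots of
\((U_{d_k}/U_{d_{k-1}})^\vee\).

As in~\cite{DP}, the letter \(f\) stands for a polynomial in
\(A^\bullet X[t_1,\dots,t_d]\) that is symmetric in the variables of each block.
The class \(f(\xi)\in A^\bullet F\) is obtained by replacing the \(i\)th elementary
symmetric function of the block \(B_k\) by \(c_i((U_{d_k}/U_{d_{k-1}})^\vee)\).

\subsection{Construction of the bundle of spanning lines}\label{sse:W}
Let \(W\) be the fiber product over \(F\) of \(d\) projective bundles, the \(j\)th
one being \(\P(U_{d_k})\) for \(j\in B_k\). A point of \(W\) is a flag together with
\(d\) lines, which may be dependent. Denote the tautological line bundles by
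\(\ell_1,\dots,\ell_d\), and put \(h_j\bydef-c_1(\ell_j)\). By construction,
\begin{equation}\label{eq:incl}
  \ell_j\subset U_{d_k}\quad\text{for each of the \(d_k\) indices \(j>d-d_k\).}
\end{equation}
Let \(P\) be the \(d\)th fiber power of \(\P(E)\) over \(X\). Forgetting either the
flag or the lines gives a commutative square
\[
  \xymatrix@C=1.6cm{W\ar[r]^{q}\ar[d]&P\ar[d]\\ F\ar[r]&X}
\]
in which the hyperplane classes of \(P\) pull back to the \(h_j\).

\begin{lemm}\label{lem:bir}
The morphism \(q\) is birational. Hence
\(\int_W^X\varphi(h)=\int_P^X\varphi(h)\) for every
\(\varphi\in A^\bullet X[t_1,\dots,t_d]\).
\end{lemm}
\begin{proof}
Both \(W\) and \(P\) are irreducible. The open subset of \(P\) where the lines are
independent is non-empty, since \(d\le n\). Over it, \eqref{eq:incl} forces
\(U_{d_k}=\bigoplus_{j>d-d_k}\ell_j\), and these sums define an inverse of \(q\).
So \(q_*[W]=[P]\), and the projection formula gives the second assertion.
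\end{proof}

\begin{lemm}\label{lem:roots}
In \(A^\bullet W\), one has \(\Delta(h)f(\xi)=\Delta(h)f(h)\).
\end{lemm}
\begin{proof}
For a bundle \(V\) of rank \(r\), put
\(\chi_V(z)\bydef z^r+c_1(V)z^{r-1}+\dots+c_r(V)\).
By~\eqref{eq:incl} and the Whitney formula, \(z-h_j\) divides
\(\chi_{U_{d_k}}(z)\) for each \(j>d-d_k\). Thus the polynomial
\[
  \chi_{U_{d_k}}(z)-\prod_{j>d-d_k}(z-h_j)=\sum_{i=0}^{d_k-1}a_iz^i
\]
vanishes at these \(d_k\) classes \(h_j\). The equations \(\sum_i a_ih_j^i=0\) form a
square linear system in the \(a_i\), whose determinant is a Vandermonde determinant
dividing \(\Delta(h)\). Multiplying by the adjugate matrix gives
\(\Delta(h)a_i=0\) for all \(i\).

Modulo the annihilator of \(\Delta(h)\), we therefore have
\(\chi_{U_{d_k}}(z)\equiv\prod_{j>d-d_k}(z-h_j)\) for every \(k\).
Monic polynomials can be cancelled over any ring, so the Whitney formula gives
\[
  \chi_{U_{d_k}/U_{d_{k-1}}}(z)\equiv\prod_{j\in B_k}(z-h_j).
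\]
The left-hand side is \(\prod_{j\in B_k}(z-\xi_j)\). In each block, then, the
elementary symmetric functions of the \(\xi_j\) and of the \(h_j\) are congruent,
whence \(f(\xi)\equiv f(h)\).
\end{proof}

\subsection{The push-forward formula in type \(A\)}
\begin{theo}\label{thm:A}
For every class \(f(\xi)\in A^\bullet F\) as in Sect.~\ref{sse:defA},
\[
  \int_{F}^X f(\xi)
  =\big[t_1^{e_1}\dotsm t_d^{e_d}\big]
  \Big(f(t)\prod_{1\le i<j\le d}(t_i-t_j)\prod_{j=1}^d s_{1/t_j}(E)\Big),
\]
where \(e_j\bydef n-i\) for \(j=d-d_k+i\in B_k\).
\end{theo}
\begin{proof}
Let \(g(t)\) be the monomial in which \(t_j\) has exponent \(i-1\) for
\(j=d-d_k+i\in B_k\). For such an index \(j\),
\[
  (d_k-1)-(i-1)=d-j\qquad\text{and}\qquad(n-1)-(i-1)=e_j.
\]
By the first equality, formula~\eqref{eq:prod} for \(W\to F\) reads
\[
  \int_W^F g(h)\Delta(h)
  =\big[t_1^{d-1}t_2^{d-2}\dotsm t_d^{0}\big]
  \Big(\Delta(t)\prod_{k=1}^m\prod_{j\in B_k}s_{1/t_j}(U_{d_k})\Big)=1.
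\]
Indeed, \(\Delta(t)\) is homogeneous and contains the extracted monomial with
coefficient \(1\), while the product of Segre polynomials is \(1\) plus terms of
negative degree in \(t\).
The projection formula, Lemma~\ref{lem:roots} and Lemma~\ref{lem:bir} now give,
in this order,
\[
  \int_F^X f(\xi)
  =\int_W^X f(\xi)\,g(h)\Delta(h)
  =\int_W^X f(h)\,g(h)\Delta(h)
  =\int_P^X f(h)\,g(h)\Delta(h).
\]
By~\eqref{eq:prod} for \(P\to X\) and the second equality of exponents, the last
integral is the stated coefficient.
\end{proof}

We have allowed \(d=n\), in which case \(U_d=E\). So the theorem includes the
variant for polynomials in all \(n\) Chern roots of \(E^\vee\), which is a separate
proposition in~\cite[\S1]{DP}.

\section{The universal formula for symplectic flag bundles}\label{se:C}
We recall a basic property of the top Chern class
\cite[Example~3.2.16, Proposition~14.1]{Fulton}. If a section of a vector bundle
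\(N\) on \(F\) has surjective differential at each of its zeros, then its zero
scheme \(Z\) is non-singular and \([Z]=c_{\mathrm{top}}(N)\). In that case
\begin{equation}\label{eq:zero}
  \int_Z^X f(\xi)=\int_F^X f(\xi)\,c_{\mathrm{top}}(N).
\end{equation}

\subsection{Isotropic flag bundles of type \(C\)}
Let \(E\) have rank \(2n\) and carry a non-degenerate alternating form \(\omega\)
with values in a line bundle \(L\) on \(X\). Keep the notation of
Sect.~\ref{sse:defA}, with \(d\le n\). A flag is isotropic when \(\omega\) vanishes
on its largest member. So the isotropic flag bundle
\(\F^\omega(d_1,\dots,d_m)(E)\subset F\) is the zero scheme of the section
\(\omega|_{U_d}\) of \(\bigwedge^2(U_d^\vee)\otimes L\).

\subsection{The push-forward formula in type \(C\)}
\begin{theo}\label{thm:C}
With \(e_j\bydef2n-i\) for \(j=d-d_k+i\in B_k\), one has
\begin{multline*}
  \int_{\F^\omega(d_1,\dots,d_m)(E)}^X f(\xi)=\\
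  \big[t_1^{e_1}\dotsm t_d^{e_d}\big]
  \Big(f(t)\prod_{1\le i<j\le d}(t_i-t_j)\big(t_i+t_j+c_1(L)\big)
  \prod_{j=1}^d s_{1/t_j}(E)\Big).
\end{multline*}
\end{theo}
\begin{proof}
Take an isotropic flag in a fiber \(E_x\), with largest member \(V\), and
trivialize \(L_x\). Each linear map \(u\colon V\to E_x\) defines a tangent vector
to \(F_x\): move the flag by \(v\mapsto v+\varepsilon u(v)\), where
\(\varepsilon^2=0\). The derivative of \(\omega|_{U_d}\) in this direction is the
form
\[
  (v,w)\longmapsto\beta(v,w)-\beta(w,v),
  \qquad\text{where }\beta(v,w)\bydef\omega(u(v),w).
\]
Since \(\omega\) induces a surjection \(E_x\to V^\vee\), every bilinear form
\(\beta\) on \(V\) arises from some \(u\). Every alternating form is therefore a
derivative: take for \(\beta\) the upper triangular part of its matrix.
So~\eqref{eq:zero} applies, with
\[
  c_{\mathrm{top}}\big({\textstyle\bigwedge^2}(U_d^\vee)\otimes L\big)
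  =\prod_{i<j}\big(\xi_i+\xi_j+c_1(L)\big).
\]
This product is symmetric, and Theorem~\ref{thm:A} gives the result.
\end{proof}

\section{The universal formula for orthogonal flag bundles}\label{se:BD}

\subsection{Isotropic flag bundles of types \(B\) and \(D\)}
Let \(E\) have rank \(2n\) or \(2n+1\) and carry a quadratic form \(Q\) with values
in \(L\), with polar form \(b(v,w)\bydef Q(v+w)-Q(v)-Q(w)\). We assume that \(Q\) is
non-degenerate: no non-zero vector \(v\) of a fiber has both \(Q(v)=0\) and
\(b(v,\cdot)=0\). In characteristic different from \(2\), this amounts to a
non-degenerate symmetric bilinear form. For \(d\le n\), the isotropic flag bundle
\(\F^Q(d_1,\dots,d_m)(E)\subset F\) is the zero scheme of the section \(Q|_{U_d}\)
of \(\Sym^2(U_d^\vee)\otimes L\). When \(\rk(E)=2d\), it comprises both families of
maximal isotropic subspaces, which is also the convention of~\cite{DP}.

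\subsection{The push-forward formula in types \(B\) and \(D\)}
\begin{theo}\label{thm:BD}
With \(e_j\bydef\rk(E)-i\) for \(j=d-d_k+i\in B_k\), one has
\begin{multline*}
  \int_{\F^Q(d_1,\dots,d_m)(E)}^X f(\xi)=
  \big[t_1^{e_1}\dotsm t_d^{e_d}\big]
  \Big(f(t)\prod_{j=1}^d\big(2t_j+c_1(L)\big)\\
  \times\prod_{1\le i<j\le d}(t_i-t_j)\big(t_i+t_j+c_1(L)\big)
  \prod_{j=1}^d s_{1/t_j}(E)\Big).
\end{multline*}
\end{theo}
\begin{proof}
Take \(V\) and \(u\) as in the previous proof. The derivative of \(Q|_{U_d}\) is
\(v\mapsto\beta(v,v)\), where \(\beta(v,w)\bydef b(u(v),w)\).
As \(V\) is isotropic and \(Q\) is non-degenerate, \(b\) induces an injection
\(V\to E_x^\vee\), hence a surjection \(E_x\to V^\vee\). So \(\beta\) is again an
arbitrary bilinear form on \(V\), and \(\beta(v,v)\) is an arbitrary quadratic form.
Thus~\eqref{eq:zero} applies, with
\[
  c_{\mathrm{top}}\big(\Sym^2(U_d^\vee)\otimes L\big)
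  =\prod_{i\le j}\big(\xi_i+\xi_j+c_1(L)\big),
\]
and Theorem~\ref{thm:A} gives the result.
\end{proof}

The bundle \(E\) is not required to have a maximal isotropic subbundle.
For \(L=\O_X\), the factors \(2t_j\) can be traded for an overall factor \(2^d\)
and the exponents \(e_j-1\).

\section{Complements and an application}\label{se:compl}

\subsection{Singular bases and cohomology}
For an arbitrary variety \(X\) over a field, the three formulas hold as identities
of operators on the Chow groups of \(X\). By linearity, one may assume that \(f\) has
integer coefficients and evaluate on the class of a subvariety, which after base
change is \(X\) itself. Lemma~\ref{lem:bir} is unchanged, and
Lemma~\ref{lem:roots} holds in the commutative ring generated by the Chern class
operators. The differentials in Sections~\ref{se:C} and~\ref{se:BD} are surjective
already along the geometric fibers of \(F\to X\), so the sections are regular
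and~\eqref{eq:zero} remains valid. For complex varieties, the same proofs apply in
integral cohomology.

\subsection{Non-symmetric representatives}
Suppose that a class \(\alpha\in A^\bullet F\) pulls back to \(\varphi(\xi)\) on
\(F'\bydef\F(1,\dots,d)(E)\), for a polynomial \(\varphi\) without any symmetry.
Then the formula of Theorem~\ref{thm:A}, written for \(\varphi\), still computes
\(\int_F^X\alpha\). Indeed, by the theorem for \(F'\), its right-hand side is
\(\int_{F'}^X\alpha\,g(\xi)\). Now \(F'\) is the fiber product over \(F\) of the
complete flag bundles of the \(U_{d_k}/U_{d_{k-1}}\). Applied to each of them, the
theorem shows that the corresponding factor of \(g(\xi)\) pushes forward to the
leading coefficient of a Vandermonde product, so \(\int_{F'}^F g(\xi)=1\).
The same reasoning holds for isotropic flags.

\subsection{Products of Segre classes and Schur functions}
The square of Sect.~\ref{sse:W} also gives the following formula directly.
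\begin{prop}
In the setting of Sect.~\ref{sse:defA}, for all integers \(a_1,\dots,a_d\),
\[
  \int_F^X\prod_{k=1}^m\prod_{j\in B_k}s_{a_j}(U_{d_k})
  =\prod_{k=1}^m\prod_{j\in B_k}s_{a_j-n+d_k}(E).
\]
\end{prop}
\begin{proof}
If some \(a_j\) is negative, both sides vanish. Otherwise, push the class
\(\prod_k\prod_{j\in B_k}h_j^{a_j+d_k-1}\) from \(W\) to \(X\), once through \(F\)
and once through \(P\), using~\eqref{eq:prod} and Lemma~\ref{lem:bir}.
\end{proof}
On a Grassmann bundle, apply this to each term of the determinant
\(s_\lambda(U_d)\bydef\det(s_{\lambda_i-i+j}(U_d))_{1\le i,j\le d}\). The result is
the formula \(\int_F^X s_\lambda(U_d)=s_{\lambda-(n-d)^d}(E)\) of J\'ozefiak, Lascoux
and Pragacz~\cite{JLP}.

\end{document}
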